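# A short proof that the covariant Gromov–Hausdorff propinquity is a metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latrémolière proved that the covariant propinquity is a metric on Lipschitz dynamical systems, up to equivariant full quantum isometry. We give a short proof from the definitions. It uses no target sets or diagonal arguments, and it does not assume the corresponding theorem for the ordinary propinquity. It also shows that the actions need not be Lipschitz.

## 1. Introduction

### What was known

The main theorem of [1] (Theorem 3.23 and Corollary 3.24 in the arXiv numbering) says that the covariant propinquity is a pseudometric which vanishes exactly between isomorphic Lipschitz dynamical systems. The hard part is to produce an isomorphism from distance zero. The proof in [1] has three stages.

1. **Monoids.** Almost isometric isomorphisms are shown to be approximately isometric, multiplicative and invertible. Diagonal arguments on countable dense submonoids give limit maps, which are then extended [1, Lemma 2.10, Theorem 2.12].
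2. **Algebras.** The construction in [2, Theorem 5.13] and [3, Theorem 4.16] is imported; see [5] for the quasi-Leibniz setting. It associates set-valued maps, called target sets, to tunnels and develops their approximate algebraic properties. A diagonal argument makes them converge to singletons in Hausdorff distance. The limit is then shown to be linear, multiplicative and invertible.
3. **Equivariance.** Three sequences of elements of target sets are compared. This requires lifting translates $\alpha^g(a)$ through tunnels, and hence a local bound on the Lipschitz constants of the maps $\alpha^g$.

The later modular and spectral versions [6, 7] build on the same argument. I know of no simpler proof in the literature.

### What is new

Section 4 replaces all three stages, using one ultrafilter.

1. The inequality defining an almost isometric isomorphism becomes an exact identity in the limit. The required properties follow by substitution.
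2. Sequences in the tunnels that are bounded in norm and in Lipschitz seminorm form a $*$-algebra. The two ends of the tunnels give two $*$-homomorphisms $P,Q$ on it, with dense ranges and $\|Pz\|=\|Qz\|$. The isomorphism is $Pz\mapsto Qz$.
3. Equivariance follows from one inequality, (4) below, which contains a free test element. We choose that element *after* taking the limit, so $\alpha^g(a)$ is never lifted.

The third point removes the Lipschitz hypothesis on the actions. Left invariance of the metrics on the monoids is not used either.

### Credit

Lemma 1 is Rieffel's criterion [9], and estimate (3) is essentially in [3]. Ultralimits are standard in metric geometry. Guido and Isola [8] used ultraproducts of Lipschitz-bounded sequences to study completeness of quantum Gromov–Hausdorff distances and the inheritance of products by limits. Our sequence algebra uses the same idea.

The proof of the triangle inequality in Section 5 follows [1, 4]. It is included in full, as are the other borrowed arguments. We assume only basic C\*-algebra theory, the Arzelà–Ascoli theorem and the existence of a free ultrafilter.

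## 2. Definitions and statement

Write $A_{\rm sa}$ for the self-adjoint part of a unital C\*-algebra $A$, and $S(A)$ for its state space. Composition of maps is written by juxtaposition. Fix a function $F:[0,\infty)^4\to[0,\infty)$, nondecreasing in each variable, with $F(u,v,l,m)\ge um+vl$.

**Spaces.** A *quantum compact metric space* $(A,L)$ is a unital C\*-algebra with a lower semicontinuous seminorm $L:A_{\rm sa}\to[0,\infty]$ such that:

- $\operatorname{dom}L=\{L<\infty\}$ is dense in $A_{\rm sa}$, and $L$ vanishes exactly on $\mathbb R1$;
- $\mathrm{mk}_L(\varphi,\psi)=\sup_{L(a)\le1}|\varphi(a)-\psi(a)|$ metrizes the weak\* topology of $S(A)$;
- for $a,b\in\operatorname{dom}L$,
$$\max\{L(\operatorname{Re}ab),\,L(\operatorname{Im}ab)\}\le F(\|a\|,\|b\|,L(a),L(b)).\tag{1}$$

A *quantum isometry* $p:(D,L)\to(A,L_A)$ is a surjective $*$-homomorphism such that $L_A(a)=\inf\{L(x):x\in D_{\rm sa},\ px=a\}$ for all $a\in A_{\rm sa}$.

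**Systems.** A *system* $\mathbb A=(A,L_A,G,\delta_G,\alpha)$ consists of:

- a quantum compact metric space $(A,L_A)$;
- a monoid $G$ with a metric $\delta_G$ for which multiplication is continuous and closed balls are compact;
- a monoid action $\alpha$ of $G$ on $A$ by unital positive linear maps, with $g\mapsto\alpha^g(a)$ norm continuous for each $a$.

We write $e$ for the identity of any monoid, and $G[r]$ for the closed ball of radius $r$ about $e$.

The *Lipschitz dynamical systems* of [1] are the systems for which $\delta_G$ is left invariant and $L_A(\alpha^g a)\le c(g)L_A(a)$ with $c$ locally bounded. Our class is strictly larger. For example, it contains the action of $\mathbb N$ on $C[0,1]$, with its usual Lipschitz seminorm, generated by $f\mapsto f(\sqrt{\cdot}\,)$.

Let $\mathbb B=(B,L_B,H,\delta_H,\beta)$ be another system. An *isomorphism*, or *equivariant full quantum isometry*, from $\mathbb A$ to $\mathbb B$ consists of a $*$-isomorphism $\theta:A\to B$ and an isometric monoid isomorphism $s:G\to H$ such that
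$$L_B\theta=L_A,\qquad \theta\alpha^g=\beta^{s(g)}\theta\quad(g\in G).$$

**Tunnels.** Consider a tuple $\tau=(D,L,p,q,s,t)$ in which:

- $(D,L)$ is a quantum compact metric space;
- $p:D\to A$ and $q:D\to B$ are quantum isometries;
- $s$ and $t$ are identity-preserving maps into $H$ and $G$, defined at least on $G[1/\varepsilon]$ and $H[1/\varepsilon]$ respectively.

Its *reverse* is $\tau^{-1}=(D,L,q,p,t,s)$. We call $\tau$ an *$\varepsilon$-covariant tunnel* from $\mathbb A$ to $\mathbb B$ if it and its reverse satisfy:

**(M)** For $g,g'\in G[1/\varepsilon]$ and $h\in H[1/\varepsilon]$,
$$|\delta_H(s(g)s(g'),h)-\delta_G(gg',t(h))|\le\varepsilon .$$

Taking $g'=e$ and $h=e$ gives
$$\delta_H(s(g),e)\le\delta_G(g,e)+\varepsilon.\tag{2}$$

We call such a tunnel *$\varepsilon$-small* if it and its reverse also satisfy:

**(E)** For each $\mu\in S(D)$ there is $\varphi\in S(A)$ with $\mathrm{mk}_L(\mu,\varphi p)\le\varepsilon$.

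**(R)** For each $\varphi\in S(A)$ there is $\psi\in S(B)$ with $\mathrm{mk}_L(\varphi\alpha^gp,\psi\beta^{s(g)}q)\le\varepsilon$ for all $g\in G[1/\varepsilon]$.

**Composition.** Let $\tau_i=(D_i,L_i,p_i,q_i,s_i,t_i)$, $i=1,2$, go from $\mathbb A$ to $\mathbb B$ and from $\mathbb B$ to a third system $\mathbb A'=(A',L_{A'},J,\delta_J,\gamma)$. Regard maps and states on $D_i$ as defined on $D=D_1\oplus D_2$ through the coordinate projections. For $\eta>0$ put
$$L(x)=\max\{L_1(x_1),\ L_2(x_2),\ \eta^{-1}\|q_1x-p_2x\|\},$$
$$\tau_1\circ_\eta\tau_2=(D,L,p_1,q_2,s_2s_1,t_1t_2).$$

**The propinquity.** Let $\mathcal C$ be a class of systems. Let $\mathcal T$ be a class of covariant tunnels between members of $\mathcal C$ such that:

- **(T1)** $(A,L_A,\mathrm{id},\theta,s,s^{-1})\in\mathcal T$ for each isomorphism $(\theta,s)$ between members of $\mathcal C$;
- **(T2)** $\mathcal T$ is closed under reversal;
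- **(T3)** if $\tau_1,\tau_2\in\mathcal T$ are composable and $1/\sqrt2$-covariant, then $\tau_1\circ_\eta\tau_2\in\mathcal T$ for arbitrarily small $\eta>0$.

Every *appropriate* class in the sense of [1, Definition 3.16] has these properties. Define
$$\Lambda_{\mathcal T}(\mathbb A,\mathbb B)=\min\Big\{\tfrac1{\sqrt2},\ \inf\{\varepsilon>0:\mathcal T\text{ contains an $\varepsilon$-small tunnel from $\mathbb A$ to $\mathbb B$}\}\Big\}.$$

This is exactly the covariant propinquity of [1]. There one asks that the $\varepsilon$-magnitude, the maximum of the extent and the $\varepsilon$-reach, be at most $\varepsilon$. These two bounds are (E) and (R), with infima over states in place of "there is". An $\varepsilon$-small tunnel therefore has $\varepsilon$-magnitude at most $\varepsilon$. Conversely, that bound makes a tunnel $\varepsilon'$-small for every $\varepsilon'>\varepsilon$. So the two definitions give the same number.

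> **Theorem.** The function $\Lambda_{\mathcal T}$ is a pseudometric on $\mathcal C$, and $\Lambda_{\mathcal T}(\mathbb A,\mathbb B)=0$ if and only if there is an equivariant full quantum isometry from $\mathbb A$ to $\mathbb B$. One may take for $\mathcal T$ the class of all covariant tunnels between members of $\mathcal C$.

When $\mathcal C$ consists of Lipschitz dynamical systems, this is the main theorem of [1].

## 3. Two lemmas

Recall that $\|a\|=\sup_{\varphi\in S(A)}|\varphi(a)|$ for self-adjoint $a$.

**Lemma 1 (Rieffel).** *Let $L$ be a densely defined seminorm on $A_{\rm sa}$ with $L(1)=0$, and let $\omega\in S(A)$. Then $\mathrm{mk}_L$ metrizes the weak\* topology if and only if*
$$K(L,\omega)=\{a:L(a)\le1,\ \omega(a)=0\}$$
*is totally bounded in norm. In that case, any set on which $\|\cdot\|$ and $L$ are both bounded is relatively compact.*

*Proof.* Write $K=K(L,\omega)$. Suppose $\mathrm{mk}_L$ metrizes the weak\* topology. Evaluation embeds $K$ isometrically in $C(S(A))$ as a set of 1-Lipschitz functions vanishing at $\omega$. By Arzelà–Ascoli, $K$ is totally bounded.

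Conversely, let $K$ be totally bounded. Subtracting scalars gives $\mathrm{mk}_L(\varphi,\psi)=\sup_{a\in K}|\varphi(a)-\psi(a)|$. This is finite, and it is a metric because $\operatorname{dom}L$ is dense. A weak\* convergent net of states converges uniformly on $K$. So the identity map from the weak\* compact space $S(A)$ to $(S(A),\mathrm{mk}_L)$ is continuous, hence a homeomorphism.

Finally, if $\|a\|\le r$ and $L(a)\le r$ with $r>0$, then $a\in rK+[-r,r]1$. ∎

**Lemma 2.** *Let $(D,L,p,q,s,t)$ be $\varepsilon$-small, let $x,y\in\operatorname{dom}L$, and let $g\in G[1/\varepsilon]$. Then*
$$\|px\|\le\|x\|\le\|px\|+\varepsilon L(x),\quad\text{and likewise for }q,\tag{3}$$
$$\|\alpha^g(px)-py\|\le\|\beta^{s(g)}(qx)-qy\|+\varepsilon\,(L(x)+L(y)).\tag{4}$$

*Proof.* By (E), $|\mu(x)|\le\|px\|+\varepsilon L(x)$ for every $\mu\in S(D)$. Since $p$ is contractive, (3) follows. For $q$, use the reverse tunnel.

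Given $\varphi\in S(A)$, choose $\psi$ as in (R). Apply (R) at $g$ to $x$, and at $e$ to $y$. This gives
$$\big|\varphi(\alpha^g(px)-py)-\psi(\beta^{s(g)}(qx)-qy)\big|\le\varepsilon\,(L(x)+L(y)).$$
Bound the $\psi$ term by the norm of its argument and take the supremum over $\varphi$ to get (4). ∎

## 4. Distance zero

If $(\theta,s)$ is an isomorphism, the tunnel in (T1) satisfies (M), (E) and (R) with zero error, as does its reverse. In (R), pair the states by $\varphi=\psi\theta$. Hence $\Lambda_{\mathcal T}(\mathbb A,\mathbb B)=0$.

Conversely, suppose that $\Lambda_{\mathcal T}(\mathbb A,\mathbb B)=0$. Choose $\varepsilon_n$-small tunnels $(D_n,L_n,p_n,q_n,s_n,t_n)$ from $\mathbb A$ to $\mathbb B$ with $\varepsilon_n\to0$.

Fix a free ultrafilter on $\mathbb N$, and let $\lim$ denote the limit along it. Such limits exist for all sequences in a compact metric space. They commute with continuous maps, extend ordinary limits and ignore finitely many terms.

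### Step 1: the monoids

For $g\in G$, the element $s_n(g)$ is defined for large $n$ and stays in a compact ball by (2). So $s(g)=\lim s_n(g)$ exists. Likewise $t(h)=\lim t_n(h)$ exists for $h\in H$. We have $s(e)=e$, and (M) becomes
$$\delta_H(s(g)s(g'),h)=\delta_G(gg',t(h))\qquad(g,g'\in G,\ h\in H).\tag{5}$$

Taking $g'=e$ gives $\delta_H(s(g),h)=\delta_G(g,t(h))$. Thus $s(g)=h$ if and only if $g=t(h)$. So $s$ is a bijection with inverse $t$, and the same equality shows that it is an isometry. Taking $h=s(gg')$ in (5) now gives $s(g)s(g')=s(gg')$.

### Step 2: the algebras

Let $V$ be the real vector space of sequences $x=(x_n)$ with $x_n\in(D_n)_{\rm sa}$ and
$$\sup_n\big(\|x_n\|+L_n(x_n)\big)<\infty .$$
If $x,y\in V$, then $\operatorname{Re}xy$ and $\operatorname{Im}xy$ lie in $V$, by (1) and the monotonicity of $F$. Hence $W=V+iV$ is a unital $*$-algebra with self-adjoint part $V$.

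Quantum isometries increase neither norms nor Lipschitz seminorms. By Lemma 1, applied to real and imaginary parts, the norm limits
$$Pz=\lim p_nz_n\in A,\qquad Qz=\lim q_nz_n\in B\qquad(z\in W)$$
exist. They define unital $*$-homomorphisms. By (3), $\|Px\|=\lim\|x_n\|=\|Qx\|$ for $x\in V$. Taking $x=z^*z$ gives
$$\|Pz\|=\|Qz\|\qquad(z\in W).\tag{6}$$

Given $a\in\operatorname{dom}L_A$, choose self-adjoint $x_n$ with $p_nx_n=a$ and $L_n(x_n)\le L_A(a)+\varepsilon_n$. By (3) the norms $\|x_n\|$ are bounded, so $x\in V$. Since $L_B(q_nx_n)\le L_n(x_n)$ and $L_B$ is lower semicontinuous,
$$Px=a,\qquad L_B(Qx)\le L_A(a).\tag{7}$$
In particular $P$ has dense range. By symmetry, so does $Q$.

By (6), the rule $Pz\mapsto Qz$ is a well-defined isometric $*$-isomorphism between these dense $*$-subalgebras. It extends to a $*$-isomorphism $\theta:A\to B$. Now (7) gives $L_B\theta\le L_A$, and the symmetric statement gives $L_A\theta^{-1}\le L_B$. Hence $L_B\theta=L_A$.

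### Step 3: equivariance

Unital positive maps are contractive on self-adjoint elements. Together with strong continuity, this makes $(h,b)\mapsto\beta^h(b)$ jointly continuous on $H\times B_{\rm sa}$.

Fix $g\in G$ and $x,y\in V$. Apply (4) to $x_n,y_n$ and take the limit:
$$\|\alpha^g(Px)-Py\|\le\|\beta^{s(g)}(Qx)-Qy\|.$$
Since $Q=\theta P$ and $P(V)$ is dense in $A_{\rm sa}$,
$$\|\alpha^g(a)-a'\|\le\|\beta^{s(g)}(\theta a)-\theta a'\|\qquad(a,a'\in A_{\rm sa}).$$
Choose $a'=\theta^{-1}\beta^{s(g)}(\theta a)$. The right side vanishes, so $\theta\alpha^g(a)=\beta^{s(g)}(\theta a)$. By linearity this holds on all of $A$.

Thus $(\theta,s)$ is an equivariant full quantum isometry. ∎

Step 2 does not use (M) or (R). On its own, it proves the coincidence theorem for the dual propinquity, in the form given in [4].

## 5. The triangle inequality

We use the notation for composition from Section 2.

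**Lemma 3.** *Let $\tau_i$ be $\varepsilon_i$-covariant with $\varepsilon_i\le1/\sqrt2$ for $i=1,2$. Put $\sigma=\varepsilon_1+\varepsilon_2$ and let $\eta>0$. Then $\tau_1\circ_\eta\tau_2$ is a $\sigma$-covariant tunnel. If each $\tau_i$ is $\varepsilon_i$-small, then $\tau_1\circ_\eta\tau_2$ is $(\sigma+\eta)$-small.*

*Proof.* Up to swapping the summands, the reverse of $\tau_1\circ_\eta\tau_2$ is $\tau_2^{-1}\circ_\eta\tau_1^{-1}$. So it suffices to check each condition in one direction.

*The pair $(D,L)$ is a quantum compact metric space.* The seminorm $L$ is lower semicontinuous, has dense domain $\operatorname{dom}L_1\oplus\operatorname{dom}L_2$, and vanishes exactly on $\mathbb R1$.

Since $q_1$ and $p_2$ are $*$-homomorphisms, the seminorm $N(x)=\eta^{-1}\|q_1x-p_2x\|$ satisfies
$$N(x^*)=N(x),\qquad N(xy)\le\|x\|N(y)+N(x)\|y\|.$$
Together with (1) for $L_1,L_2$ and the two properties of $F$, this gives (1) for $L$.

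Fix $\omega\in S(B)$. If $x\in K(L,\omega q_1)$, then $|\omega(p_2x)|\le\eta$. Hence
$$K(L,\omega q_1)\subseteq K(L_1,\omega q_1)\times\big(K(L_2,\omega p_2)+[-\eta,\eta]1\big).$$
The right side is totally bounded by Lemma 1. By the same lemma, $\mathrm{mk}_L$ metrizes the weak\* topology.

*The map $p_1:D\to A$ is a quantum isometry.* We have $L_A(p_1x)\le L_1(x_1)\le L(x)$. Conversely, suppose $L_A(a)<l$. Lift $a$ through $p_1$ to $x_1$ with $L_1(x_1)<l$. Then $L_B(q_1x_1)<l$, so $q_1x_1$ lifts through $p_2$ to some $x_2$ with $L_2(x_2)<l$. The pair $x=(x_1,x_2)$ lifts $a$ and has $L(x)<l$.

*Condition (M).* Since $\varepsilon_2\sigma\le1$,
$$\frac1{\varepsilon_2}-\frac1\sigma=\frac{\varepsilon_1}{\varepsilon_2\sigma}\ge\varepsilon_1.$$
By (2), $s_1$ therefore maps $G[1/\sigma]$ into $H[1/\varepsilon_2]$. Symmetrically, $t_2$ maps $J[1/\sigma]$ into $H[1/\varepsilon_1]$. So for $g,g'\in G[1/\sigma]$ and $j\in J[1/\sigma]$, consecutive numbers in the list
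$$\delta_G(gg',t_1t_2(j)),\qquad \delta_H(s_1(g)s_1(g'),t_2(j)),\qquad \delta_J(s_2s_1(g)\cdot s_2s_1(g'),j)$$
differ by at most $\varepsilon_1$ and $\varepsilon_2$ respectively. This proves the first assertion.

Now let each $\tau_i$ be $\varepsilon_i$-small. The definition of $L$ gives
$$\mathrm{mk}_L\le\mathrm{mk}_{L_i}\ \text{ on }S(D_i),\qquad \mathrm{mk}_L(\psi q_1,\psi p_2)\le\eta\quad(\psi\in S(B)).$$

*Condition (E).* Let $\Sigma$ be the convex set $\{\varphi p_1:\varphi\in S(A)\}$. Each state of $D_1$ is within $\varepsilon_1$ of a point of $\Sigma$. Each state of $D_2$ is within $\varepsilon_2$ of some $\psi p_2$, which is within $\eta$ of the state $\psi q_1$ of $D_1$. So it is within $\sigma+\eta$ of a point of $\Sigma$. Every state of $D$ is a convex combination of a state of $D_1$ and a state of $D_2$. Since $\mathrm{mk}_L$ is jointly convex, (E) follows.

*Condition (R).* Given $\varphi\in S(A)$, choose $\psi\in S(B)$ by (R) for $\tau_1$. For this $\psi$, choose $\chi\in S(A')$ by (R) for $\tau_2$. For every $g\in G[1/\sigma]$, consecutive states in the list
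$$\varphi\alpha^gp_1,\qquad \psi\beta^{s_1(g)}q_1,\qquad \psi\beta^{s_1(g)}p_2,\qquad \chi\gamma^{s_2s_1(g)}q_2$$
are at distance at most $\varepsilon_1$, $\eta$ and $\varepsilon_2$ respectively. ∎

**End of the proof of the Theorem.** Section 4 identifies the pairs at distance zero, and (T2) gives symmetry.

The triangle inequality is trivial if $\Lambda_{\mathcal T}(\mathbb A,\mathbb B)$ or $\Lambda_{\mathcal T}(\mathbb B,\mathbb A')$ equals $1/\sqrt2$. Otherwise, choose $\varepsilon_i$-small tunnels $\tau_i\in\mathcal T$ with $\varepsilon_1,\varepsilon_2<1/\sqrt2$ arbitrarily close to these two distances. By (T3) and Lemma 3,
$$\Lambda_{\mathcal T}(\mathbb A,\mathbb A')\le\varepsilon_1+\varepsilon_2+\eta$$
for arbitrarily small $\eta$. The triangle inequality follows.

Finally, the class of all covariant tunnels between members of $\mathcal C$ satisfies (T1) and (T2) by definition, and (T3) by Lemma 3. ∎
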